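\documentclass[11pt]{article}
\usepackage{amsmath,amsthm,amssymb}
\usepackage{algpseudocode}
\usepackage{algorithm}
\usepackage[margin=1in]{geometry}
\usepackage{times}

\DeclareMathOperator{\vol}{vol}
\DeclareMathOperator*{\E}{\mathbb{E}}
\newtheorem{theorem}{Theorem}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{fact}[theorem]{Fact}
\theoremstyle{definition}
\newtheorem{definition}{Definition}
\newcommand{\Oh}{\mathcal{O}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\F}{\mathbb{F}}

\title{On Low-Risk Heavy Hitters and the Volume of a Ball}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Li, Nakos and Woodruff showed that \textsc{Count-Sketch} is optimal even at very low failure probability: a linear sketch that finds the $\epsilon$-heavy hitters in $\ell_2$ with probability $1-\delta$ needs $\Omega(\epsilon^{-1}\log(1/\delta))$ rows. We give an elementary proof of this theorem, and short proofs of three others from their paper.
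\begin{enumerate}
\item (Lower Bounds) We cover the unit ball by three volume-preserving copies of the set of inputs on which the sketch fails. The argument takes half a page and uses no Gaussians, tail bounds or distances between distributions. It applies even if the sketch may return any list of $\Oh(1/\epsilon)$ items containing the heavy hitters. Their two turnstile lower bounds for $\ell_1$ follow from the same inequality.
\item (Upper Bound) We derive their uniform guarantee for \textsc{Count-Min}, with the same space, update time and query time, from a threshold rule and one union bound.
\end{enumerate}
\end{abstract}

\section{Introduction}
A basic task in data stream processing is to report the few items that account for much of the stream. The stream defines a vector $x\in\R^n$ through updates $x_i\gets x_i+\Delta$, and the algorithm must locate the large coordinates of $x$ without storing $x$. The two standard solutions, \textsc{Count-Min}~\cite{CM05} for the $\ell_1$ norm and \textsc{Count-Sketch}~\cite{CCF04} for the $\ell_2$ norm, keep $Sx$ for a random matrix $S$. Both reach failure probability $\delta$ with $\Oh(\epsilon^{-1}\log(n/\delta))$ rows, by repeating a table of $\Oh(1/\epsilon)$ counters.

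Li, Nakos and Woodruff~\cite{LNW18} asked whether $\log(1/\delta)$ really has to be multiplied by $1/\epsilon$. Of the many theorems in their paper, they prove two in the main text, and these give opposite answers. For $\ell_2$ the product is necessary (their Theorem~7), which is what makes \textsc{Count-Sketch} optimal for small $\delta$. For $\ell_1$ and non-negative vectors it can be avoided, if a short list containing the heavy hitters is an acceptable output (their Theorem~1). We take the lower bound as the main theorem and prove it by a different method. We also shorten the proof of the upper bound. Their sparse recovery algorithms are independent of these two results and are not treated here.

The lower bound has two close predecessors. Cohen, Dahmen and DeVore~\cite{CDD09} ruled out short deterministic sketches for $\ell_2/\ell_2$ sparse recovery by finding a kernel vector with one large coordinate. Gilbert, Ngo, Porat, Rudra and Strauss~\cite{GNPRS13} extended this to an $\Omega(\log(1/\delta))$ bound for randomized sketches, using spherical caps and a reflection. Later work uses information complexity to treat small $\delta$ in insertion-only streams, for heavy hitters~\cite{KPW21} and for $F_2$ estimation~\cite{SWZ26}. Those bounds count bits rather than real-valued measurements. For the row bound, we know of no earlier proof other than the one in~\cite{LNW18}.

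\subsection{Problem Formulation}
We use the conventions of~\cite{LNW18}. In the \emph{turnstile model} $x$ is an arbitrary real vector, and in the \emph{strict turnstile model} it is non-negative. Nothing is required of an algorithm when $x=0$. Logarithms are natural unless a base is shown.

\begin{definition}[Heavy hitters]
An index $i$ is \emph{$\epsilon$-heavy} for $x$ in $\ell_p$ if $|x_i|^p\ge\epsilon\|x\|_p^p$. An algorithm must list every $\epsilon$-heavy index. Under \emph{Guarantee~1}, every listed index must be $(\epsilon/2)$-heavy. Under \emph{Guarantee~2}, also called the $\ell_\infty/\ell_p$ guarantee, the list has size $\Oh(1/\epsilon)$ and comes with accurate estimates of its entries. Under \emph{Guarantee~3}, the list only has to have size $\Oh(1/\epsilon)$.
\end{definition}

Our lower bounds use only what the three guarantees have in common.

\begin{definition}[List scheme]
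An \emph{$(r,s,\delta)$-scheme} for $\epsilon$-heavy hitters in $\ell_p$, where $r,s\ge1$ are integers, consists of a random matrix $S\in\R^{r\times n}$ and a possibly randomized decoder. From $S$ and $Sx$ the decoder computes a list $L(x)\subseteq[n]$ of size at most $s$. The scheme \emph{fails} on $x$ if $L(x)$ omits an $\epsilon$-heavy index, and for each $x\neq0$ this must have probability at most $\delta$. As usual, $L(x)$ is assumed to be a measurable function of $x$ and the random coins.
\end{definition}

A linear sketch with any of the three guarantees gives a scheme with $s=\Oh(1/\epsilon)$, since a list that is too long is already incorrect and may be replaced by the empty list. For Guarantee~1 we can take $s=\lfloor2/\epsilon\rfloor$.

\subsection{Our Results}
\noindent\textbf{Lower bounds.} For $\epsilon\le1/6$ and $n\ge2(r+s)$, we show that every scheme for $\ell_2$ satisfies
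\[
\delta\ \ge\ \tfrac13\,e^{-18\epsilon(r+s)}.
\]
This gives Theorem~7 of~\cite{LNW18} in its whole range of parameters and extends it to Guarantee~3. Table~\ref{tab:compare} compares the two proofs. One application of Cauchy--Schwarz then gives the deterministic and randomized turnstile bounds for $\ell_1$ (their Theorems~5 and~6), which have separate proofs there.

The optimality of \textsc{Count-Sketch} also needs a term $\epsilon^{-1}\log(\epsilon n)$, for which~\cite{LNW18} refers to Jowhari, Sa\u{g}lam and Tardos~\cite{JST11}. We obtain that term from a second volume comparison, so the complete bound $\Omega(\epsilon^{-1}\log(\epsilon n/\delta))$ is proved here from first principles.

\medskip\noindent\textbf{Upper bound.} We reprove that one fixed \textsc{Count-Min} structure of size $\Oh(\epsilon^{-1}\log(\epsilon n))$ meets Guarantee~3 for all non-negative vectors. Cheraghchi and Nakos~\cite{CN20} have since obtained a much faster query with a more elaborate structure. We aim only at the bounds of~\cite{LNW18}.

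\begin{table}[t]
\centering
\begin{tabular}{|l|l|l|}
\hline
Step & Proof in \cite{LNW18} & This paper\\
\hline
Hard input & Gaussian, with and without a spike & Uniform in a ball\\
\hline
Deciding what is heavy & Norm concentration, upper tail bound & Radius of the ball\\
\hline
Removing bad events & Two conditioning steps & Not needed\\
\hline
Bounding $\delta$ & Total variation formula, lower tail bound & $\vol(\rho B)=\rho^n\vol(B)$\\
\hline
\end{tabular}
\caption{Ingredients of the $\ell_2$ lower bound. Both proofs also average over the diagonal of a projection.}\label{tab:compare}
\end{table}

\section{Our Techniques}

\subsection{Lower Bound}
First suppose that the sketch is deterministic. If $r\ll n$, then for most indices $i$ the kernel of $S$ contains a vector $w$ in which $i$ is heavy~\cite{CDD09}. Choose such an $i$ outside the short list $L(0)$. Since $w$ and $0$ have the same sketch, the decoder fails on $w$. This is the argument of~\cite[Theorem~5]{LNW18}, where it is carried out for $\ell_1$.

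One bad input says nothing about a randomized sketch, so we run the argument at \emph{every} point $x$ of the unit ball. We choose $i$ outside $L(x)$ and a kernel vector $w$ of length $\Oh(\sqrt\epsilon)$ with $w_i=3\sqrt\epsilon$. The three points $x$, $x+w$ and $x-w$ receive the same list. Either $i$ is already heavy for $x$, or it is heavy for the shorter of $x\pm w$, whose squared length is at most $1+\Oh(\epsilon)$. Because $w$ depends only on $Sx$, the maps $x\mapsto x\pm w$ preserve volume. The bad inputs in a slightly larger ball therefore have at least a third of the volume of the unit ball, which is an $e^{-\Oh(\epsilon n)}$ fraction of the larger ball. Finally, we may take $n$ as small as $2(r+s)$.

The idea of using a map that preserves both the measure and the sketch is due to Gilbert et al.~\cite{GNPRS13}. Their map is a reflection determined by $S$. It produces errors on a pair of spherical caps, whose measure must then be estimated. Our maps also depend on the decoder's answer, so every point produces an error and the only volumes to compare are those of two concentric balls.

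\subsection{Upper Bound}
Here the gain is more modest. We keep the $\Oh(1/\epsilon)$-wise independent hashing of~\cite{LNW18} and its batched evaluation, which comes from~\cite{KNPW11}. The counting step is also theirs, and is of the kind familiar from list-disjunct matrices~\cite{Che09,INR10}. We change the query to return all indices whose counters pass a threshold, rather than those with the largest estimates. No heavy hitter can then be lost, and it only remains to bound the length of the list. This removes the comparison between heavy and non-heavy estimates and the second union bound, over sets of heavy hitters.

\section{Formal Statement of Results}
Theorem~\ref{thm:cm} is proved in Section~\ref{sec:cm}. The main theorem and Corollary~\ref{cor:l2} are proved in Section~\ref{sec:lb}, and the two further lower bounds in the appendix.

\subsection{Upper Bound}
\begin{theorem}[$\ell_1$ heavy hitters, strict turnstile]\label{thm:cm}
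Let $0<\epsilon,\delta\le1/2$ and $n\ge16/\epsilon$, and put $D=\log(\epsilon n)+\epsilon\log(1/\delta)$. There is a randomized data structure that, with probability at least $1-\delta$, meets Guarantee~3 in $\ell_1$ for all non-negative $x$ simultaneously. It uses $\Oh(D/\epsilon)$ words, amortized update time $\Oh(D\log^2(1/\epsilon))$ and query time $\Oh(nD\log^2(1/\epsilon))$.
\end{theorem}
Taking $\delta=1/2$ and fixing a successful choice of the coins gives~\cite[Theorem~1]{LNW18}. When $n<16/\epsilon$, the list $[n]$ is already a valid answer.

\subsection{Lower Bounds}
\begin{theorem}[Main theorem]\label{thm:main}
Let $0<\epsilon\le1/6$ and $n\ge2(r+s)$. Every $(r,s,\delta)$-scheme for $\epsilon$-heavy hitters in $\ell_2$ has $\delta\ge\frac13e^{-18\epsilon(r+s)}$.
\end{theorem}

\begin{corollary}[Dependence on $\delta$]\label{cor:l2}
For every $C\ge1$ there is a $\delta_0>0$ such that the following holds. If $0<\epsilon\le1/6$, $0<\delta\le\delta_0$ and $n\ge64\epsilon^{-1}\log(6/\delta)$, then every $(r,s,\delta)$-scheme for $\epsilon$-heavy hitters in $\ell_2$ with $s\le C/\epsilon$ has
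\[
r\ \ge\ \frac{1}{36\epsilon}\log\frac1\delta .
\]
\end{corollary}
The case $C=2$ contains~\cite[Theorem~7]{LNW18}.\footnote{The hypothesis printed there as $\epsilon<1/\epsilon_0$ should read $\epsilon<\epsilon_0$; the proof there assumes $\epsilon\le1/36$.}

\begin{theorem}[Dependence on $n$]\label{thm:n}
Let $0<\epsilon\le1/6$, $\delta\le1/8$ and $n\ge8/\epsilon$. Every $(r,s,\delta)$-scheme for $\epsilon$-heavy hitters in $\ell_2$ has $9\epsilon r\ge\log(n/(16s))$.
\end{theorem}
Under the hypotheses of Corollary~\ref{cor:l2}, the two bounds add up to $45\epsilon r\ge\log(\epsilon n/(16C\delta))$. This matches \textsc{Count-Sketch} up to a constant factor when $\epsilon\ge n^{-0.99}$.

\begin{corollary}[$\ell_1$ heavy hitters, turnstile]\label{cor:l1}
Let $\epsilon>0$ and $0\le\delta\le1/3$. Every $(r,s,\delta)$-scheme for $\epsilon$-heavy hitters in $\ell_1$ has
\[
r+s\ \ge\ \min\left\{\frac n2,\ \frac1{12\epsilon^2},\ \frac{\sqrt{\log(1/(3\delta))}}{6\epsilon}\right\},
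\]
where the last term is infinite if $\delta=0$.
\end{corollary}
Take $s=\Oh(1/\epsilon)$, with $\epsilon$ and $\delta$ below suitable constants. For $\delta=0$ and $n=\Omega(\epsilon^{-2})$ we get $r=\Omega(\epsilon^{-2})$, which is~\cite[Theorem~5]{LNW18}. If $1/\epsilon$ and $\epsilon n$ are both $\Omega(\sqrt{\log(1/\delta)})$, we get $r=\Omega(\epsilon^{-1}\sqrt{\log(1/\delta)})$, which is~\cite[Theorem~6]{LNW18}.

\section{Analysis of the \textsc{Count-Min} Sketch}\label{sec:cm}
Let $N$ be the least power of two with $N\ge4n$, and let $q$ be the least prime congruent to $1$ modulo $N$. By Linnik's theorem~\cite{Lin44}, $q\le N^{\Oh(1)}$, so an element of $\F_q=\{0,\dots,q-1\}$ fits in $\Oh(1)$ words. This field supports the fast Fourier transform. Hence, for $t\le n$, a polynomial of degree less than $t$ can be evaluated at any $t$ points with $\Oh(t\log^2t)$ field operations and $\Oh(t)$ words (\cite[Lemma~2.1]{GS92}; see also~\cite[Section~3.1]{GGR20}). These facts are used only to account for time and space. The data structure is Algorithm~\ref{alg:cm}.

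\begin{algorithm}
\caption{\textsc{Count-Min} with a threshold}\label{alg:cm}
\begin{algorithmic}
\State $k\gets\lceil1/\epsilon\rceil$, \quad $R\gets\lceil2\log_2(n/k)+\log_2(1/\delta)/(4k)\rceil$
\State Draw independent uniform polynomials $p_1,\dots,p_R$ over $\F_q$ of degree less than $8k$
\State Write $h_j(i)=p_j(i)\bmod4k$, and start all counters $C_{j,b}$ at zero
\medskip
\Function{Update}{$i,\Delta$}
\State Add $\Delta$ to $C_{j,h_j(i)}$ for each $j\in[R]$
\EndFunction
\medskip
\Function{Query}{}
\State $\tau\gets\frac1k\sum_bC_{1,b}$
\State \Return $L=\{i\in[n]: C_{j,h_j(i)}\ge\tau\text{ for every }j\in[R]\}$
\EndFunction
\end{algorithmic}
\end{algorithm}

\begin{proof}[Proof of Theorem~\ref{thm:cm}]
Let $x\ne0$ be non-negative. For each $j$ the counters $C_{j,b}$ are non-negative and sum to $\|x\|_1=k\tau$. An $\epsilon$-heavy index $i$ has $C_{j,h_j(i)}\ge x_i\ge\tau$ for every $j$, so it lies in $L$. Also, for each $j$ at most $k$ counters reach $\tau$, so $|h_j(L)|\le k$.

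Thus $|L|<8k$ for all $x$, unless some set $T$ of $8k$ indices has $|h_j(T)|\le k$ for every $j$. Fix $T$ and $j$. The values of $h_j$ on $T$ are independent, and each lies in a given set of $k$ buckets with probability at most $k\lceil q/(4k)\rceil/q\le1/2$. There are at most $2^{4k}$ sets of buckets, so $|h_j(T)|\le k$ has probability at most $2^{4k}2^{-8k}=2^{-4k}$. The probability that such a $T$ exists is therefore at most
\[
\binom n{8k}2^{-4kR}\le(n/k)^{8k}\,2^{-4kR}\le\delta .
\]

The counters and coefficients take $\Oh(kR)$ words, and $R=\Oh(D)$. All hash values of a batch of $8k$ indices can be computed in time $\Oh(kR\log^2k)$ and space $\Oh(kR)$. We keep updates in a buffer of size $8k$, and apply them when the buffer fills or a query arrives. The query then scans $[n]$ in batches of $8k$. This gives the stated running times.
\end{proof}

\section{The $\ell_2$ Lower Bound}\label{sec:lb}

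\subsection{Toolkit}
Let $B$ be the closed Euclidean unit ball of $\R^n$, so that $\vol(\rho B)=\rho^n\vol(B)$. We use two facts from linear algebra.

\begin{fact}\label{fact:sign}
For any $x,w\in\R^n$, one of the two vectors $x\pm w$ has squared length at most $\|x\|_2^2+\|w\|_2^2$.
\end{fact}
\begin{proof}
Choose the sign for which $\pm\langle x,w\rangle\le0$.
\end{proof}

\begin{fact}\label{fact:proj}
Let $S\in\R^{r\times n}$, and let $P$ and $Q=I-P$ be the orthogonal projections onto its row space and its kernel. Then $\|Pe_i\|_2^2=P_{ii}$ and $\|Qe_i\|_2^2=Q_{ii}$. For $\lambda>0$, at most $r/\lambda$ indices have $P_{ii}>\lambda$.
\end{fact}
\begin{proof}
We have $P^TP=P$ and $Q^TQ=Q$, and the non-negative numbers $P_{ii}$ sum to $\operatorname{rank}S\le r$.
\end{proof}

\subsection{Proof of the Lower Bound}
\begin{proof}[Proof of Theorem~\ref{thm:main}]
By setting surplus coordinates to zero, we may assume that $n=2(r+s)$. Put $\rho=\sqrt{1+18\epsilon}\le2$. Fix all the random coins, and let $F$ be the set of points of $\rho B$ at which the list omits an $\epsilon$-heavy index.

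\medskip\noindent\textbf{Moving Along the Kernel.}
By Fact~\ref{fact:proj}, at least $n-2r>s$ indices have $Q_{ii}\ge1/2$. Given $x\in\R^n$, let $i=i(x)$ be the first of them that is not in $L(x)$, and let $w(x)=3\sqrt\epsilon\,Qe_i/Q_{ii}$. Then
\[
Sw(x)=0,\qquad w(x)_i=3\sqrt\epsilon,\qquad\|w(x)\|_2^2=9\epsilon/Q_{ii}\le18\epsilon .
\]
Define $T_\pm(x)=x\pm w(x)$. The points $x$, $T_+(x)$ and $T_-(x)$ have the same sketch, hence the same list and the same $w$. So $T_+$ and $T_-$ are inverse bijections of $\R^n$. Each is a translation on each of the finitely many measurable sets on which $i(x)$ is constant. Therefore both preserve volume.

\medskip\noindent\textbf{One of Three Points Fails.}
Let $x\in B$ and $i=i(x)$. If $|x_i|\ge\sqrt\epsilon$, then $i$ is heavy for $x$ and is not listed, so $x\in F$. Otherwise, use Fact~\ref{fact:sign} to choose $y\in\{T_+(x),T_-(x)\}$ with $\|y\|_2\le\rho$. Then
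\[
|y_i|\ \ge\ 3\sqrt\epsilon-\sqrt\epsilon\ \ge\ \sqrt\epsilon\,\|y\|_2
\]
and $i\notin L(y)$, so $y\in F$.

\medskip\noindent\textbf{Comparing Volumes.}
We have shown that $B\subseteq F\cup T_+^{-1}(F)\cup T_-^{-1}(F)$. Thus $\vol(B)\le3\vol(F)$ for every outcome of the coins. Each nonzero point of $\rho B$ lies in $F$ with probability at most $\delta$, so taking expectations gives
\[
\vol(B)\ \le\ 3\E\vol(F)\ \le\ 3\delta\rho^n\vol(B).
\]
Since $\rho^n=(1+18\epsilon)^{r+s}\le e^{18\epsilon(r+s)}$, the theorem follows.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:l2}]
We have $18\epsilon(r+s)\ge\log(1/(3\delta))$. This is Theorem~\ref{thm:main} if $r+s\le n/2$, and it follows from the hypothesis on $n$ otherwise. Hence $18\epsilon r\ge\log(1/\delta)-18C-\log3$. The right-hand side is at least $\frac12\log(1/\delta)$ when $\delta\le\delta_0=e^{-36C}/9$.
\end{proof}

\appendix
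\section{Further Lower Bounds}

\subsection{Dependence on the Universe Size}
Price and Woodruff~\cite{PW11} obtain bounds of this form from the capacity of a Gaussian channel. The proof below is a sphere-packing version of that idea.

\begin{proof}[Proof of Theorem~\ref{thm:n}]
Put $t=3\sqrt\epsilon$ and $\rho=\sqrt{1+18\epsilon r/n}$, and let $P$ be as in Fact~\ref{fact:proj}. Draw $x\in B$ and $i\in[n]$ uniformly, independently of each other and of the coins. Consider the three events
\[
|x_i|<\sqrt\epsilon,\qquad P_{ii}\le2r/n,\qquad\text{the scheme fails on neither of }x\pm te_i .
\]
Their complements have probability at most $1/(\epsilon n)\le1/8$, $1/2$ and $2\delta\le1/4$, respectively. So all three hold with probability at least $1/8$.

Suppose they hold. Both vectors $x\pm te_i$ have $i$-th coordinate at least $2\sqrt\epsilon$ in absolute value and squared length at most $1+15\epsilon\le4$. Hence $i$ is heavy for both, and is listed for both. Since $SP=S$, it is also listed for both of $x\pm tPe_i$. As $\|tPe_i\|_2^2\le18\epsilon r/n$, Fact~\ref{fact:sign} places one of these two points in
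\[
E_i=\{y\in\rho B: i\in L(y)\}.
\]
For fixed coins and fixed $i$, the probability that one of $x\pm tPe_i$ lies in $E_i$ is at most $2\vol(E_i)/\vol(B)$. Every point belongs to at most $s$ of the sets $E_i$, so $\sum_i\vol(E_i)\le s\rho^n\vol(B)$. Averaging over $i$ and the coins gives
\[
\frac18\ \le\ \frac{2s\rho^n}{n}\ \le\ \frac{2s}{n}\,e^{9\epsilon r}.\qedhere
\]
\end{proof}

\subsection{$\ell_1$-Heavy Hitters}
\begin{proof}[Proof of Corollary~\ref{cor:l1}]
Suppose that $r+s$ is smaller than each of the first two terms. Then $d=2(r+s)\le n$ and $\epsilon'=\epsilon^2d\le1/6$. Restrict the scheme to $\R^d$. There, an $\epsilon'$-heavy index in $\ell_2$ satisfies $|x_i|\ge\epsilon\sqrt d\,\|x\|_2\ge\epsilon\|x\|_1$ by Cauchy--Schwarz. The restriction is thus an $(r,s,\delta)$-scheme for $\epsilon'$-heavy hitters in $\ell_2$. Theorem~\ref{thm:main} gives $3\delta\ge e^{-36\epsilon^2(r+s)^2}$, which says that $r+s$ is at least the third term.
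\end{proof}

\end{document}
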